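\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Proj}{Proj}

\title[Cyclotomic exponent sequences and nef partitions]{Cyclotomic exponent sequences and nef partitions of weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We examine the \emph{cyclotomic exponent sequence} of a weighted complete intersection along submonoids of $\N$. In the smooth well formed case, we show that the large weights and the large degrees on their own still determine a product of cyclotomic polynomials. From the value of this product at $1$ we deduce that every smooth well formed Fano weighted complete intersection has a nice \emph{nef partition}. This proves, in every codimension, a conjecture of Przyjalkowski and Shramov, who established it in codimension two. The method also gives sharp bounds: in dimension $n$, the degrees of such a variety are at most $2n+2$ and add up to at most $3n$, provided that it is not an intersection with a linear cone.
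\end{abstract}

\maketitle

\section{Introduction}

A \emph{weighted projective space} is a variety $\PP=\PP(a_0,\dots,a_N)=\Proj\C[x_0,\dots,x_N]$, where $x_i$ has positive degree $a_i$, called its \emph{weight}. We always assume that any $N$ of the weights have greatest common divisor $1$. A \emph{weighted complete intersection} with \emph{degrees} $d_1,\dots,d_c$ is a subscheme $X\subset\PP$ defined by a regular sequence of homogeneous polynomials $f_1,\dots,f_c$ of these degrees, where $1\le c<N$. Its dimension is $n=N-c$, and its \emph{index} is
\[
i_X=a_0+\dots+a_N-d_1-\dots-d_c.
\]
It is \emph{well formed} if $X\cap\Sing\PP$ has codimension at least two in $X$, and it is an \emph{intersection with a linear cone} if some degree equals some weight. A smooth well formed $X$ is disjoint from $\Sing\PP$ (Lemma~\ref{lem:smooth}), and by adjunction it is Fano exactly when $i_X>0$. For background we refer to \cite{Dol,IF}.

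The Hilbert series of the graded ring $\C[x_0,\dots,x_N]/(f_1,\dots,f_c)$ is
\begin{equation}\label{eq:hilbert}
\operatorname{H}_X(t)=\frac{\prod_{j=1}^c(1-t^{d_j})}{\prod_{i=0}^N(1-t^{a_i})}=\prod_{v\ge1}(1-t^v)^{e_v},
\end{equation}
where $e_v$ is the number of degrees equal to $v$ minus the number of weights equal to $v$. We call $\mathbf e=\{e_v\}_{v\ge1}$ the \emph{cyclotomic exponent sequence} of $X$, and we put $e_0=0$.

The name and the point of view come from numerical semigroups \cite{CGM}. Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos and Moree \cite{CGHM} showed that the additive structure of a semigroup controls where its exponents can be non-zero. In particular, the exponents at minimal generators are negative, and positive exponents beyond $e_1$ occur only at elements that are sums of several generators \cite[Theorem 1.1]{CGHM}. They also extracted numerical information by rewriting the product in terms of cyclotomic polynomials and examining it at $1$ \cite[Propositions 2.3 and 2.4]{CGHM}. In this paper we prove similar statements for the semigroups generated by subsets of the weights of $X$, in order to solve a problem arising in mirror symmetry.

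Let $A$ be the multiset containing $-e_v$ copies of each $v\ge2$ with $e_v<0$, and let $D$ be the multiset containing $e_v$ copies of each $v$ with $e_v>0$. If $X$ is not an intersection with a linear cone, then $A$ consists of the weights larger than $1$ and $D$ consists of the degrees. For $m\ge2$ we define the submultisets
\[
A_m=\{a\in A: a\ge m\},\qquad D_m=\{d\in D: d\ge 2m,\ d\text{ is composite}\},
\]
and we write $[v]=1+t+\dots+t^{v-1}$. Our first result says that cyclotomicity survives this truncation.

\begin{theorem}\label{thm:cyclo}
If $X$ is a weighted complete intersection disjoint from $\Sing\PP$, then for every $m\ge2$
\begin{enumerate}[{\rm a)}]
\item $\prod_{d\in D_m}[d]\big/\prod_{a\in A_m}[a]$ is a product of cyclotomic polynomials;
\item $\prod_{a\in A_m}a$ divides $\prod_{d\in D_m}d$.
\end{enumerate}
\end{theorem}

Our main result concerns the following notion.

\begin{definition}
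A \emph{nef partition} of $X$ is a decomposition $\{0,\dots,N\}=S_0\sqcup S_1\sqcup\dots\sqcup S_c$ such that $\sum_{i\in S_j}a_i=d_j$ for $j=1,\dots,c$. It is \emph{nice} if $a_i=1$ for some $i\in S_0$.
\end{definition}

A nef partition is the input of Givental's construction of a mirror of $X$ \cite{Giv}, and a nice one allows this mirror to be written as a Laurent polynomial \cite{Prz}. Przyjalkowski and Shramov conjectured that this input is always available.

\begin{conjecture}[\cite{PS19}]\label{con:nef}
Every smooth well formed Fano weighted complete intersection has a nice nef partition.
\end{conjecture}

Przyjalkowski \cite{Prz} proved this when every weight divides every degree, and Przyjalkowski and Shramov \cite{PS19} proved it in codimension two. Ovcharenko \cite{Ovc} obtained nef partitions in higher codimension under an additional combinatorial hypothesis. He also showed that one cannot always arrange for each weight to divide the degree to which it is assigned (see Example~\ref{ex:ovc}). Pizzato, Sano and Tasin \cite[Proposition 5.2]{PST} proved that the weights larger than $1$ have a smaller total than the degrees, but this does not distribute them among the individual degrees. To our knowledge, the conjecture was open from codimension three on. We prove a stronger statement.

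\begin{theorem}\label{thm:nef}
Let $X$ be a weighted complete intersection disjoint from $\Sing\PP$, with $i_X\ge0$. Then $X$ has a nef partition in which $S_0$ consists of $i_X$ indices of weight $1$. In particular, Conjecture~\ref{con:nef} is true.
\end{theorem}

The theorem includes the Calabi--Yau case $i_X=0$, and it allows $X$ to be singular. The same method bounds the weights and the degrees in terms of the \emph{coindex} $\kappa=n+1-i_X$.

\begin{theorem}\label{thm:bounds}
Let $X$ be a weighted complete intersection that is disjoint from $\Sing\PP$ and is not an intersection with a linear cone. Then
\begin{enumerate}[{\rm a)}]
\item $d_j\le2\kappa+2$ and $a_i\le\kappa+1$ for all $i$ and $j$;
\item $d_1+\dots+d_c\le3\kappa$, with equality if and only if all degrees equal $6$ and the weights larger than $1$ are $c$ copies of $2$ and $c$ copies of $3$.
\end{enumerate}
\end{theorem}

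For Fano varieties we have $\kappa\le n$, so that $a_i\le n+1$, $d_j\le2n+2$ and $\sum_jd_j\le3n$. All three bounds are attained in every even dimension (Example~\ref{ex:sharp}). They improve the bounds $a_i\le N$ and $d_j\le N(N+1)$ of \cite{PS20}.

Section~\ref{sec:pre} collects the background and reduces Theorem~\ref{thm:nef} to a packing problem. Theorems~\ref{thm:cyclo}, \ref{thm:nef} and~\ref{thm:bounds} are proved in Sections~\ref{sec:cyclo}, \ref{sec:nef} and~\ref{sec:bounds}, respectively. Section~\ref{sec:app} contains the consequences for mirror symmetry and two questions.

\section{Preliminaries}\label{sec:pre}

Throughout, $\N$ is the set of non-negative integers, and $\langle b_1,\dots,b_l\rangle$ is the submonoid of $\N$ generated by $b_1,\dots,b_l$. Equal members of a multiset are treated as different objects when we count them or define maps on them.

\subsection{Singular loci \cite{IF,PS20}}

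The singular locus of $\PP$ is the set of points with non-trivial stabilizer for the action of $\C^*$. Thus
\begin{equation}\label{eq:sing}
\Sing\PP=\bigcup_{k\ge2}\Pi_k,\qquad\text{where }\Pi_k=\{x\in\PP: x_i=0\text{ whenever }k\nmid a_i\}.
\end{equation}
The next fact is known (see \cite{PS20}). We include the argument for completeness.

\begin{lemma}\label{lem:smooth}
A smooth well formed weighted complete intersection $X$ is disjoint from $\Sing\PP$.
\end{lemma}

\begin{proof}
The open subset $x_i\ne0$ of $X$ is the quotient of the affine complete intersection $V=\{x_i=1,\ f_1=\dots=f_c=0\}$ by the group of $a_i$-th roots of unity. The action is free exactly over the complement of $\Sing\PP$, and there the quotient map is \'etale of degree $a_i$. Hence $V$ is smooth in codimension one and, being Cohen--Macaulay, it is normal. By purity of the branch locus, the quotient map is \'etale everywhere. Every orbit then has $a_i$ elements, so the action is free.
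\end{proof}

\subsection{Products of cyclotomic polynomials \cite{CGM,CGHM}}

Let $\Phi_k$ be the $k$-th cyclotomic polynomial. Since $[v]=\prod_{k\mid v,\,k\ge2}\Phi_k(t)$, for finite multisets $A'$ and $D'$ of positive integers we have
\begin{equation}\label{eq:factor}
\frac{\prod_{d\in D'}[d]}{\prod_{a\in A'}[a]}=\prod_{k\ge2}\Phi_k(t)^{\nu_k},\qquad
\nu_k=\#\{d\in D':k\mid d\}-\#\{a\in A':k\mid a\}.
\end{equation}
The value of the left-hand side at $t=1$ is $\prod_{d\in D'}d\big/\prod_{a\in A'}a$.

\subsection{Packings}

A \emph{packing} is a map $\pi\colon A\to D$ such that $\sum_{\pi(a)=d}a\le d$ for every $d\in D$.

\begin{lemma}\label{lem:fill}
If $i_X\ge0$ and a packing exists, then $X$ has a nef partition in which $S_0$ consists of $i_X$ indices of weight $1$.
\end{lemma}

\begin{proof}
Form as many disjoint pairs $(i,j)$ with $a_i=d_j$ as possible, and set $S_j=\{i\}$ for each of them. The remaining degrees are the members of $D$. The remaining weights are the members of $A$, together with some number $u$ of ones. If $\pi$ is a packing, then
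\[
u=i_X+\sum_{d\in D}d-\sum_{a\in A}a=i_X+\sum_{d\in D}\Big(d-\sum_{\pi(a)=d}a\Big),
\]
and all terms on the right are non-negative. We can therefore complete the fibre of each $d$ with ones until its sum is $d$. Exactly $i_X$ ones are left over, and they form $S_0$.
\end{proof}

\section{Cyclotomic exponent sequences and submonoids}\label{sec:cyclo}

In this section and the next two, $X$ is a weighted complete intersection disjoint from $\Sing\PP$. This hypothesis enters only through the following lemma. It is the standard criterion for empty intersections with coordinate strata, written in terms of $\mathbf e$; compare \cite[Proposition 3.1]{PST} and \cite{FH,GLY}.

\begin{lemma}\label{lem:monoid}
Let $k\ge2$ and let $T$ be a submonoid of $k\N$. Then $\sum_{v\in T}e_v\ge0$.
\end{lemma}

\begin{proof}
Let $I=\{i:a_i\in T\}$, and let $W\subseteq\C^{N+1}$ be the subspace on which $x_i=0$ for all $i\notin I$. Every monomial in the variables indexed by $I$ has its degree in $T$. Hence $f_j$ vanishes identically on $W$ when $d_j\notin T$.

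The non-zero points of $W$ lie over $\Pi_k$, which does not meet $X$ by \eqref{eq:sing}. So the origin is the only common zero on $W$ of the $f_j$ with $d_j\in T$. Since $\dim W=|I|$, Krull's height theorem shows that there are at least $|I|$ such $j$. Their number minus $|I|$ is $\sum_{v\in T}e_v$.
\end{proof}

We now choose $T$ so that all of its generators carry negative exponents. Its positive exponents then sit at sums of at least two generators, as in \cite[Theorem 1.1]{CGHM}. The resulting factor $2$ also appears in the work of Friedlander and Halperin \cite{FH} on rational homotopy groups.

\begin{lemma}\label{lem:inject}
For every $k\ge2$ there is an injective map
\[
\sigma_k\colon\{a\in A:k\mid a\}\longrightarrow\{d\in D:k\mid d\}
\]
such that $\sigma_k(a)\ge2a$ for all $a$.
\end{lemma}

\begin{proof}
Let $b_1\ge\dots\ge b_r$ be the members of $A$ divisible by $k$. Fix $l\le r$ and put $T=\langle b_1,\dots,b_l\rangle\subseteq k\N$. As $1\notin T$, Lemma~\ref{lem:monoid} says that $T$ contains at least as many members of $D$ as of $A$. Hence it contains at least $l$ members of $D$.

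None of these equals one of $b_1,\dots,b_l$, because $\mathbf e$ is positive on $D$ and negative on $A$. Each of them is therefore a sum of at least two of the generators, so it is divisible by $k$ and at least $2b_l$. Thus the $l$-th largest member of $D$ divisible by $k$ exists and is at least $2b_l$. We take it as $\sigma_k(b_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclo}]
Let $k\ge2$, and let $a\in A_m$ be divisible by $k$. Then $\sigma_k(a)$ is a multiple of $k$ which is at least $2a$, hence at least $2k$ and at least $2m$. In particular it is composite, and it belongs to $D_m$. Since $\sigma_k$ is injective, all the exponents $\nu_k$ in \eqref{eq:factor} are non-negative for $A'=A_m$ and $D'=D_m$. This proves a). The quotient in a) then lies in $\mathbb Z[t]$, and b) follows on setting $t=1$.
\end{proof}

\begin{example}\label{ex:ovc}
The following example is due to Ovcharenko \cite{Ovc}. We write $1^s$ for $s$ weights equal to $1$. Let $X\subset\PP(1^{62},6,10,15)$ be general of degrees $16,21,25,30$, so that $i_X=1$, and let $x,y,z$ be the variables of weights $6,10,15$.

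On the plane $\PP(6,10,15)$ the equations become $xy$, $xz$, $yz$ and a general combination of $x^5,y^3,z^2$, which have no common zero. Away from this plane $\PP$ is smooth and the four linear systems are base point free. So $X$ is smooth by Bertini's theorem, and it is well formed.

For $m=15,10,6$, Theorem~\ref{thm:cyclo} reads
\[
15\mid30,\qquad 15\cdot10\mid 30\cdot25\cdot21,\qquad 15\cdot10\cdot6\mid30\cdot25\cdot21\cdot16.
\]
The only degree divisible by a member of $A$ is $30$, and $6+10+15>30$. Every packing must therefore send some weight to a degree that it does not divide.
\end{example}

\begin{example}\label{ex:phi30}
It is not enough to know that the whole Hilbert series is cyclotomic. A general complete intersection $Y\subset\PP(1^{10},6,10,15)$ of degrees $2,3,5,30$ has
\[
\operatorname{H}_Y(t)=\frac{\Phi_{30}(t)}{(1-t)^9},
\]
so the inequality of Lemma~\ref{lem:monoid} holds for every $T=k\N$ with $k\ge2$. However, $Y$ has no nef partition. Indeed, the weights in $S_0$ would add up to $i_Y=1$, which forces $6$, $10$ and $15$ all to be assigned to $30$. Accordingly, $Y$ meets $\Sing\PP$, and the inequality fails for $T=\langle6,10\rangle$.
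\end{example}

\section{Cyclotomic exponent sequences and nef partitions}\label{sec:nef}

\subsection{Proof idea of Theorem~\ref{thm:nef}}

We regard the degrees as bins and insert the weights from the largest to the smallest. An inequality between sums is of little help here, since the free space could be scattered among many bins in pieces too small to use.

We therefore measure the content of a bin by its \emph{product}. A weight $a$ may enter a bin $d\in D_a$ as long as the product of the weights already there is smaller than $d$. Theorem~\ref{thm:cyclo} guarantees that such a bin always exists. The sum in the bin then stays at most $d$: for one or two weights because each is at most $d/2$, and for three or more because products outgrow sums.

\subsection{Distributing the weights multiplicatively}

Part c) of the next proposition is needed only in Section~\ref{sec:bounds}.

\begin{proposition}\label{prop:mult}
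Fix a member $d^*$ of $D$. There is a map $\pi\colon A\to D$ such that, whenever the fibre of $d\in D$ consists of $b_1\ge\dots\ge b_s$ with $s\ge1$,
\begin{enumerate}[{\rm a)}]
\item $d$ is composite and $2b_1\le d$;
\item $b_1\cdots b_{s-1}<d$;
\item $b_1\cdots b_s\le d$ if $d$ is the member $d^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define $\pi$ on the members of $A$ in non-increasing order, in such a way that $\pi(a)\in D_a$ for each $a$. This ensures a).

Suppose that the next member to be treated is $a$. Let $p(d)$ be the product of the members sent to $d$ so far, the empty product being $1$. Each earlier member $a'$ satisfies $a'\ge a$, so it belongs to $A_a$ and was sent to $D_{a'}\subseteq D_a$. By Theorem~\ref{thm:cyclo}b),
\begin{equation}\label{eq:room}
a\prod_{d\in D_a}p(d)\le\prod_{a'\in A_a}a'\le\prod_{d\in D_a}d.
\end{equation}

If some member $d$ of $D_a$ other than $d^*$ satisfies $p(d)<d$, we set $\pi(a)=d$. Otherwise $p(d)\ge d$ for all these members, and we can cancel them from \eqref{eq:room}. As $a>1$, it follows that $d^*\in D_a$ and $a\,p(d^*)\le d^*$. In this case we set $\pi(a)=d^*$.

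In both cases $a$ is a smallest member of its new fibre, so b) and c) remain true.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $b_1\ge\dots\ge b_s\ge2$ be integers, and let $d\ge2b_1$ be a composite integer.
\begin{enumerate}[{\rm a)}]
\item If $b_1\cdots b_{s-1}<d$, then $b_1+\dots+b_s\le d$.
\item If $b_1\cdots b_s\le d$, then $(b_1-1)+\dots+(b_s-1)\le d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $s\le2$ the sum is at most $2b_1\le d$. Let $s\ge3$ and put $w=b_2\cdots b_{s-1}$. A product of integers larger than $1$ is at least their sum, so
\[
d-\sum_{i=1}^sb_i\ge(b_1w+1)-(b_1+w+b_s)=(b_1-1)(w-1)-b_s.
\]
If $b_1\ge3$, then $(b_1-1)(w-1)\ge2(b_s-1)\ge b_s$. If $b_1=2$ and $s\ge4$, then $w\ge4$ and $b_s=2$, so again the right-hand side is non-negative. The remaining case is $s=3$ and $b_1=b_2=b_3=2$. Here $d>4$ is composite, so $d\ge6$.

b) The case $s=1$ is clear. For $s\ge2$ put $w=b_2\cdots b_s$. Repeated use of $(x-1)+(y-1)\le xy-1$ gives $\sum_i(b_i-1)\le b_1+w-2$. Finally,
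\[
2(b_1+w-2)=b_1w-(b_1-2)(w-2)\le d.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:nef}}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
If $D$ is empty, then so is $A$ by Lemma~\ref{lem:inject}, and the empty map is a packing. Otherwise let $\pi$ be as in Proposition~\ref{prop:mult}, for any choice of $d^*$. By Lemma~\ref{lem:sum}a), $\pi$ is a packing. Lemma~\ref{lem:fill} now gives the required nef partition.

If $X$ is smooth, well formed and Fano, then it is disjoint from $\Sing\PP$ by Lemma~\ref{lem:smooth}, and $i_X\ge1$. Hence $S_0$ is non-empty and the partition is nice.
\end{proof}

\begin{example}
In Example~\ref{ex:ovc}, the procedure may send $15$ to $30$, then $10$ to $25$, and then $6$ to $16$. Completing the degrees $30,25,21,16$ takes $15+15+21+10=61$ ones. The last weight $1$ forms $S_0$.
\end{example}

\section{Bounds for the weights and the degrees}\label{sec:bounds}

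In this section $X$ is not an intersection with a linear cone, so $D=\{d_1,\dots,d_c\}$. All degrees are at least $2$, since an equation of degree $1$ requires a variable of weight $1$. From $N=n+c$ we obtain
\begin{equation}\label{eq:coindex}
\kappa=\sum_{d\in D}(d-1)-\sum_{a\in A}(a-1).
\end{equation}

\begin{lemma}\label{lem:single}
Every degree is at most $2\kappa+2$, and every weight is at most $\kappa+1$.
\end{lemma}

\begin{proof}
Let $d^*\in D$, and let $\pi$ be as in Proposition~\ref{prop:mult}. By \eqref{eq:coindex},
\[
\kappa=\sum_{d\in D}\Big(d-1-\sum_{\pi(a)=d}(a-1)\Big).
\]
Each term is non-negative. This is clear for an empty fibre, and otherwise it holds because $\pi$ is a packing. By Lemma~\ref{lem:sum}b), the term of $d^*$ is at least $d^*/2-1$. Hence $d^*\le2\kappa+2$.

For $a\in A$ it follows that $2a\le\pi(a)\le2\kappa+2$. The bound for the weights equal to $1$ holds because $\kappa\ge0$.
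\end{proof}

For the sum of the degrees we combine the maps $\sigma_k$, as $k$ runs through the prime powers. Let $\Lambda$ be the von Mangoldt function, so that $\sum_{k\mid v}\Lambda(k)=\log v$. The function $\phi(y)=\int_0^1y^s\,ds$ is increasing for $y\ge0$, vanishes at $0$, and equals $(y-1)/\log y$ for $y>1$. We define
\[
\psi(d)=\sum_{k\mid d}\Lambda(k)\,\phi\Big(k\Big\lfloor\frac{d}{2k}\Big\rfloor\Big).
\]

\begin{lemma}\label{lem:mangoldt}
We have $\sum_{a\in A}(a-1)\le\sum_{d\in D}\psi(d)$.
\end{lemma}

\begin{proof}
If $d=\sigma_k(a)$, then $a$ is a multiple of $k$ not exceeding $d/2$, so $a\le k\lfloor d/(2k)\rfloor$. Since $\sigma_k$ is injective and $\phi$ is non-negative and increasing,
\[
\sum_{a\in A,\ k\mid a}\phi(a)\le\sum_{d\in D,\ k\mid d}\phi\Big(k\Big\lfloor\frac{d}{2k}\Big\rfloor\Big).
\]
Multiply by $\Lambda(k)$ and sum over $k\ge2$. The left-hand side becomes $\sum_{a\in A}\phi(a)\log a=\sum_{a\in A}(a-1)$, and the right-hand side becomes $\sum_{d\in D}\psi(d)$.
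\end{proof}

\begin{lemma}\label{lem:psi}
For every integer $d\ge2$ we have $\psi(d)\le2d/3-1$, with equality only for $d=6$.
\end{lemma}

\begin{proof}
If $d\ge16$, then $\log d/\log(d/2)\le4/3$, and so
\[
\psi(d)\le\phi(d/2)\log d\le\frac43\Big(\frac d2-1\Big)<\frac{2d}3-1.
\]
If $d$ is prime, then $\psi(d)=0$. The remaining values are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccccc}
d&4&6&8&9&10&12&14&15\\\hline
\psi(d)&1&3&3&2&\frac{11}2&\frac{13}2&6+\frac{5\log2}{\log6}&4+\frac{5\log3}{\log6}\\
\frac{2d}3-1&\frac53&3&\frac{13}3&5&\frac{17}3&7&\frac{25}3&9
\end{array}
\]
The last two values of $\psi$ are smaller than $8$, because $2^5<6^2$ and $3^5<6^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Part a) is Lemma~\ref{lem:single}. By \eqref{eq:coindex} and Lemmas~\ref{lem:mangoldt} and~\ref{lem:psi},
\[
\kappa\ge\sum_{d\in D}\big(d-1-\psi(d)\big)\ge\frac13\sum_{d\in D}d.
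\]
If equality holds, then all degrees equal $6$ and $\sum_{a\in A}(a-1)=3c$. By Lemma~\ref{lem:inject}, $A$ then consists of at most $c$ copies of $2$ and at most $c$ copies of $3$, so both numbers must be $c$. Conversely, these weights and degrees give $\kappa=2c$ by \eqref{eq:coindex}.
\end{proof}

\begin{example}\label{ex:sharp}
Let $n\ge2$ be even. The following are smooth well formed Fano varieties of dimension $n$ and index $1$. In both cases every weight divides every degree and a general member avoids $\Sing\PP$, so Bertini's theorem applies.
\begin{enumerate}[{\rm a)}]
\item A general hypersurface of degree $2n+2$ in $\PP(1^n,2,n+1)$. It attains both bounds in Theorem~\ref{thm:bounds}a).
\item A general intersection of $c=n/2$ sextics in the space with $c+1$ weights equal to $1$, $c$ weights equal to $2$ and $c$ weights equal to $3$. It attains the bound in Theorem~\ref{thm:bounds}b).
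\end{enumerate}
\end{example}

\section{Applications to mirror symmetry and open questions}\label{sec:app}

Two known constructions take a nice nef partition as their starting point. The first is due to Przyjalkowski \cite{Prz}, following Givental, and the second to Ilten, Lewis and Przyjalkowski \cite{ILP}. By Theorem~\ref{thm:nef}, both are available for every smooth well formed Fano weighted complete intersection. We state the outcomes and recall the short verifications.

\begin{corollary}\label{cor:laurent}
Let $X$ be a smooth well formed Fano weighted complete intersection of dimension $n$. There is a Laurent polynomial $F$ in $n$ variables, with non-negative integer coefficients, such that
\begin{equation}\label{eq:period}
\sum_{m\ge0}\operatorname{CT}(F^m)\,t^m=\sum_{k\ge0}\frac{(i_Xk)!\,(d_1k)!\cdots(d_ck)!}{(a_0k)!\cdots(a_Nk)!}\,t^{i_Xk},
\end{equation}
where $\operatorname{CT}$ denotes the constant term.
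\end{corollary}

\begin{proof}
Take the nef partition of Theorem~\ref{thm:nef}, and obtain $S_j'$ from $S_j$ by deleting one index, for $j=0,\dots,c$. Introduce a variable $y_i$ for each of the $n$ remaining indices, and put
\[
U=\prod_{j=1}^c\frac{\big(1+\sum_{i\in S_j'}y_i\big)^{d_j}}{\prod_{i\in S_j'}y_i^{a_i}},\qquad
F=\frac{U}{\prod_{i\in S_0'}y_i}+\sum_{i\in S_0'}y_i.
\]
By the multinomial theorem,
\[
\operatorname{CT}(U^k)=\prod_{j=1}^c\frac{(d_jk)!}{\prod_{i\in S_j}(a_ik)!}.
\]
A term of $F^m$ that uses the first summand of $F$ exactly $k$ times can be constant only if it uses each $y_i$ with $i\in S_0'$ exactly $k$ times. This forces $m=i_Xk$, and there are $(i_Xk)!/k!^{\,i_X}$ such choices. Since $S_0$ consists of $i_X$ indices of weight $1$, we obtain \eqref{eq:period}.
\end{proof}

The right-hand side of \eqref{eq:period} is the regularized hypergeometric series that Givental's construction attaches to $X$. Realizing it as the period of a Laurent polynomial was the motivation for Conjecture~\ref{con:nef}.

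\begin{corollary}\label{cor:toric}
Every smooth well formed Fano weighted complete intersection $X\subset\PP$ is a fibre of a flat family of complete intersections in $\PP$, over a connected curve, which also has a normal toric variety as a fibre.
\end{corollary}

\begin{proof}
Take the nef partition of Theorem~\ref{thm:nef}, and number the variables so that $0\in S_0$. The binomials $g_j=\prod_{i\in S_j}x_i-x_0^{d_j}$ are homogeneous of degree $d_j$. Let $R=\C[x_0,\dots,x_N]/(g_1,\dots,g_c)$.

Modulo $x_0$, the $g_j$ are square-free monomials in disjoint sets of variables. Hence $g_1,\dots,g_c,x_0$ is a regular sequence and $R/x_0R$ is reduced. After inverting $x_0$ we can solve $g_j=0$ for one variable indexed by $S_j$, so $R[1/x_0]$ is a localization of a polynomial ring. It follows that $R$ is a Cohen--Macaulay domain which is regular in codimension one, and so it is normal. As its defining prime ideal is generated by differences of monomials, $\Proj R$ is a normal toric variety.

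Finally, the polynomials $\lambda f_j+(1-\lambda)g_j$ form a regular sequence for all $\lambda$ in a Zariski open subset of $\C$ containing $0$ and $1$. Over this subset they define a flat family.
\end{proof}

\subsection{Open questions}

A toric Landau--Ginzburg model is required to have a Calabi--Yau compactification, in addition to the right period and a toric degeneration. Our arguments say nothing about this condition.

\begin{question}
Can the nef partition always be chosen so that the Laurent polynomial of Corollary~\ref{cor:laurent} has a Calabi--Yau compactification?
\end{question}

Theorem~\ref{thm:nef} does not extend as it stands to varieties that meet $\Sing\PP$, even if their affine cones are smooth away from the origin. The Fermat surface of degree $15$ in $\PP(3,3,5,5)$ has index $1$, but no subset of its weights adds up to $15$. For this surface the least positive $h$ such that $\mathcal O_X(h)$ is invertible is $15$, and all weights divide it. This suggests setting such weights aside, as we did with the weights equal to $1$.

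\begin{question}
Let $X$ be a well formed weighted complete intersection on which $\mathcal O_X(h)$ is invertible. Can the weights that do not divide $h$ be assigned to the degrees so that the weights assigned to each $d_j$ add up to at most $d_j$?
\end{question}

\begin{thebibliography}{99}

\bibitem{CGHM} A.~Ciolan, P.~A.~Garc\'ia-S\'anchez, A.~Herrera-Poyatos and P.~Moree, \emph{Cyclotomic exponent sequences of numerical semigroups}, arXiv:2101.08826.

\bibitem{CGM} E.-A.~Ciolan, P.~A.~Garc\'ia-S\'anchez and P.~Moree, \emph{Cyclotomic numerical semigroups}, SIAM J. Discrete Math. \textbf{30} (2016), 650--668.

\bibitem{Dol} I.~Dolgachev, \emph{Weighted projective varieties}, in: Group actions and vector fields, Lecture Notes in Math. 956, Springer, 1982, 34--71.

\bibitem{FH} J.~B.~Friedlander and S.~Halperin, \emph{An arithmetic characterization of the rational homotopy groups of certain spaces}, Invent. Math. \textbf{53} (1979), 117--133.

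\bibitem{GLY} M.~Gatzweiler, F.~Levic\'an-Santib\'a\~nez and A.~Yoshida, \emph{Cyclotomic generating functions, empty weighted complete intersections and positivity}, arXiv:2603.22226.

\bibitem{Giv} A.~Givental, \emph{A mirror theorem for toric complete intersections}, in: Topological field theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem{IF} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. 281, Cambridge Univ. Press, 2000, 101--173.

\bibitem{ILP} N.~Ilten, J.~Lewis and V.~Przyjalkowski, \emph{Toric degenerations of Fano threefolds giving weak Landau--Ginzburg models}, J. Algebra \textbf{374} (2013), 104--121.

\bibitem{Ovc} M.~Ovcharenko, \emph{On the existence of nef-partitions for smooth well-formed Fano weighted complete intersections}, Sib. \`Elektron. Mat. Izv. \textbf{20} (2023).

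\bibitem{PST} M.~Pizzato, T.~Sano and L.~Tasin, \emph{Effective nonvanishing for Fano weighted complete intersections}, Algebra Number Theory \textbf{11} (2017), 2369--2395.

\bibitem{Prz} V.~Przyjalkowski, \emph{Hori--Vafa mirror models for complete intersections in weighted projective spaces and weak Landau--Ginzburg models}, Cent. Eur. J. Math. \textbf{9} (2011), 972--977.

\bibitem{PS19} V.~Przyjalkowski and C.~Shramov, \emph{Nef partitions for codimension 2 weighted complete intersections}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 827--845.

\bibitem{PS20} V.~Przyjalkowski and C.~Shramov, \emph{Bounds for smooth Fano weighted complete intersections}, Commun. Number Theory Phys. \textbf{14} (2020), 511--553.

\end{thebibliography}

\end{document}
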